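\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\AA{{\mathbb A}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\z{{\mathfrak z}}
\def\cA{{\mathcal A}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\Spec{\operatorname{Spec}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\Alg{\operatorname{Alg}}

\begin{document}
\title{Separable Deformations of Restricted Enveloping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
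We study the Donald--Flanigan problem, which asks whether a modular group algebra is a limit of separable algebras, for infinitesimal group schemes. We solve it positively in height one: over any field of positive characteristic, every reduced enveloping algebra of a finite dimensional restricted Lie algebra has a separable deformation. All matrix blocks of our deformation have the same size, the largest dimension of a simple module of the Lie algebra. We then show that the restricted enveloping algebra has a separable deformation with a block of size one if and only if the Lie algebra is nilpotent. In contrast, for every prime and every height at least two there are infinitesimal group schemes with no separable deformation. For infinitesimal group schemes of finite representation type we show that the only obstruction is the symmetry of the Cartan matrix.
\end{abstract}

\maketitle

\section{Introduction}

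Let $A$ be a finite dimensional algebra over a field $k$. A \textbf{deformation} of $A$ is a $k[[t]]$-algebra $\cA$, free of finite rank, with $\cA/t\cA\cong A$. Let $L$ be an algebraic closure of $k((t))$. The deformation is \textbf{separable} if
$$\cA\otimes_{k[[t]]}L\cong M_{d_1}(L)\times\cdots\times M_{d_r}(L).$$
We call $d_1,\dots,d_r$ its \textbf{block sizes}.

Donald and Flanigan \cite{DF} conjectured that the group algebra of a finite group always has a separable deformation, so that Maschke's theorem would survive in characteristic $p$ up to deformation. They proved this for abelian groups. It was later proved for groups with a cyclic Sylow $p$-subgroup by Schaps \cite{Sch}, and for groups with a normal abelian Sylow $p$-subgroup by Gerstenhaber and Schaps \cite{GS}. Reflection groups are treated in \cite{GGS}, and the quaternion group in \cite{BG}.

In characteristic $p$ finite groups are only the \'etale half of the finite group schemes. The other half consists of the infinitesimal group schemes $G$, whose group algebras $kG=k[G]^*$ also fail to be semisimple in general. When $G$ has height one, $kG$ is the restricted enveloping algebra $u(\g)$ of its Lie algebra. Here the closest earlier work is that of Premet and Skryabin \cite{PS} on the reduced enveloping algebras $U_\chi(\g)$, $\chi\in\g^*$. They show that if the coadjoint stabilizer of some linear form is a torus, then $U_\chi(\g)$ is semisimple for generic $\chi$. For such $\g$ one obtains a separable deformation of $u(\g)=U_0(\g)$ by moving $\chi$. A second classical way to deform $u(\g)$ is to change the $p$-map, which works for abelian $\g$. Already in dimension three both methods can fail (Example \ref{ex:three}). Our first result needs no hypothesis on $\g$, on $p$ or on the field.

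\begin{theorem}(See Theorem \ref{thm:ci} and Corollary \ref{cor:main})
\label{intro:main}
Let $\g$ be a restricted Lie algebra of dimension $n$ over a field $k$ of characteristic $p>0$, and let $\chi\in\g^*$. Let $d$ be the largest dimension of a simple $\g\otimes\bar k$-module. Then $U_\chi(\g)$ has a separable deformation with $p^n/d^2$ blocks, all of size $d$. In particular, the group algebra of every finite group scheme of height one has a separable deformation.
\end{theorem}

The algebra $U_\chi(\g)$ is the quotient of the enveloping algebra $U(\g)$ by $n$ central elements. We move these elements inside the whole centre of $U(\g)$, rather than inside the $p$-centre. The proof is short. It combines the structure of $U(\g)$ over its centre, due to Zassenhaus \cite{Za}, with the classical Bertini argument showing that a finite complete intersection is a limit of distinct points.

The complex group algebra of a finite group always has a block of size one, given by the trivial representation. So it is natural to ask whether a separable deformation of $u(\g)$ can have such a block. For $k$ algebraically closed, let $\z$ be the centre of $\g$, and let $\ell(\g)$ be the maximum of $\dim T/(T\cap\z)$ over all tori $T\subset\g$.

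\begin{theorem}(See Propositions \ref{prop:div} and \ref{prop:nilp})
\label{intro:sizes}
Let $k$ be algebraically closed. Every block size of every separable deformation of $u(\g)$ is divisible by $p^{\ell(\g)}$. There is a separable deformation of $u(\g)$ with a block of size one if and only if $\g$ is nilpotent.
\end{theorem}

As a consequence, for every finite $p$-group the graded algebra of the radical filtration of its group algebra has a separable deformation (Corollary \ref{cor:graded}). In Section \ref{sec:examples} we write down some deformations explicitly. Finally, we show that Theorem \ref{intro:main} does not extend to any larger height.

\begin{theorem}(See Section \ref{sec:family})
\label{intro:height}
Let $k$ be a field of characteristic $p>0$.
\begin{itemize}
\item For every $r\geq2$, the group algebra of $\alpha_p\rtimes\mu_{p^r}$, a group scheme of height $r$, has no separable deformation.
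\item There is a group scheme of height two whose group algebra is symmetric and has no separable deformation.
\item If $k$ is algebraically closed and $G$ is infinitesimal of finite representation type, then $kG$ has a separable deformation if and only if its Cartan matrix is symmetric.
\end{itemize}
\end{theorem}

The last statement is the infinitesimal counterpart of Schaps' theorem. We stress the limits of these results. Donald and Flanigan stated their conjecture for finite groups, and we have not found its infinitesimal form recorded in print. We prove no new case of it for finite groups. We also leave open the case of unipotent group schemes of height at least two, and that of the higher Frobenius kernels of smooth groups.

\section{Limits of separable algebras}

In this section $k$ is algebraically closed. We recall two standard tools. The first allows us to deform in several steps; see \cite{Ga}, and \cite{GGS} for a discussion of successive deformations.

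Let $\Alg_N$ be the affine variety of unital associative algebra structures on $k^N$. The group $\GL_N$ acts on it, and the orbits are the isomorphism classes. For $\mathbf d=(d_1,\dots,d_r)$ with $\sum d_a^2=N$, let $O_{\mathbf d}$ be the orbit of $\prod M_{d_a}(k)$.

\begin{lemma}
\label{lem:steps}
For an algebra $A$ of dimension $N$ the following are equivalent.
\begin{enumerate}
\item $A$ has a separable deformation with block sizes $\mathbf d$.
\item $A$ has a deformation $\cA$ such that the $L$-algebra $\cA\otimes L$ has a separable deformation with block sizes $\mathbf d$.
\item $A$ lies in the Zariski closure of $O_{\mathbf d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $F$ be a polynomial over $k$ which vanishes on $O_{\mathbf d}$. The pullback of $F$ to $\GL_N$ under the orbit map is zero. So $F$ vanishes on the structure constants of $\prod M_{d_a}$ in any basis, over any extension of $k$. Hence it vanishes on the structure constants of the given deformation of $\cA\otimes L$. Setting the parameter of that deformation equal to zero, $F$ vanishes on the structure constants of $\cA$. Setting $t=0$ gives (3).

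Assume (3). If $A\in O_{\mathbf d}$, take the trivial deformation. Otherwise, as $O_{\mathbf d}$ is open in its closure, there is an irreducible curve through $A$ whose generic point lies in $O_{\mathbf d}$. The completed local ring of its normalization at a point over $A$ is isomorphic to $k[[t]]$. The structure constants over this ring give (1).
\end{proof}

The second tool is Brauer's relation between Cartan numbers and decomposition numbers. Let $S_1,\dots,S_m$ be the simple $A$-modules, and let $e_1,\dots,e_m$ be primitive idempotents such that $Ae_i$ is the projective cover of $S_i$. The \textbf{Cartan matrix} $C$ of $A$ has entries $c_{ij}=\dim e_iAe_j=[Ae_j:S_i]$.

\begin{lemma}
\label{lem:brauer}
Suppose $A$ has a separable deformation with block sizes $d_1,\dots,d_r$. Then there are $A$-modules $V_1,\dots,V_r$ with $\dim V_a=d_a$ such that the matrix $D=([V_a:S_i])$ satisfies $C=D^{T}D$. In particular:
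\begin{enumerate}
\item $C$ is symmetric and positive semidefinite;
\item in the rational Grothendieck group of $A$, each $[V_a]$ is a linear combination of classes of projective modules.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fibre of the deformation $\cA$ splits over a finite extension $K$ of $k((t))$. The ring of integers of $K$ is again a power series ring over $k$, so we may assume $K=k((t))$. Let $W_1,\dots,W_r$ be the simple $\cA\otimes K$-modules. Choose an $\cA$-stable lattice in $W_a$, and let $V_a$ be its reduction modulo $t$. Lift each $e_i$ to an idempotent $\tilde e_i$ of $\cA$. Then $[V_a:S_i]=\dim e_iV_a=\dim_K\tilde e_iW_a$, and
$$c_{ij}=\dim_K \tilde e_i(\cA\otimes K)\tilde e_j=\sum_a \dim_K(\tilde e_iW_a)\dim_K(\tilde e_jW_a).$$
Thus $C=D^TD$, which gives (1). The rational matrices $D^TD$ and $D^T$ have the same column space, which gives (2).
\end{proof}

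\section{On restricted Lie algebras}

We refer to \cite{SF} for the facts recalled here. All Lie algebras are finite dimensional. Let $\g$ be a restricted Lie algebra with basis $x_1,\dots,x_n$, and let $\chi\in\g^*$. The elements
\begin{equation}
\label{eq:xi}
\xi_i=x_i^p-x_i^{[p]}-\chi(x_i)^p
\end{equation}
are central in $U(\g)$. The \textbf{reduced enveloping algebra} is $U_\chi(\g)=U(\g)/(\xi_1,\dots,\xi_n)$, and $u(\g)=U_0(\g)$. If $\mathfrak a$ is a restricted subalgebra, then $u(\g)$ is free over $u(\mathfrak a)$. The finite group schemes of height at most one correspond to the restricted Lie algebras, and the group algebra of the group scheme attached to $\g$ is $u(\g)$ \cite[Chapters I.8, I.9]{Ja}.

\begin{lemma}
\label{lem:pbw}
Let $R$ be a commutative domain. Let $U$ be a filtered $R$-algebra with $\gr U=R[\bar x_1,\dots,\bar x_n]$ a polynomial ring on the symbols of elements $x_i$ of degree one. Let $\xi_1,\dots,\xi_n$ be central elements with symbols $\bar x_1^p,\dots,\bar x_n^p$. Then $U$ is a domain, $R[\xi_1,\dots,\xi_n]$ is a polynomial ring, and $U$ is free over it of rank $p^n$.
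\end{lemma}

\begin{proof}
The ring $\gr U$ is a domain, so $U$ is one too. The symbols of the elements $\xi_1^{b_1}\cdots\xi_n^{b_n}x_1^{a_1}\cdots x_n^{a_n}$, with $b_i\geq0$ and $0\leq a_i<p$, run once through all monomials. So these elements form an $R$-basis of $U$.
\end{proof}

Now let $k$ be algebraically closed. An element $h\in\g$ is \textbf{toral} if $h^{[p]}=h$. It acts diagonalizably on every $u(\g)$-module, with eigenvalues in $\FF_p$. A \textbf{torus} is an abelian restricted subalgebra $T$ on which the $p$-map is injective. The toral elements of $T$ form an $\FF_p$-subspace $T_0$ with $T_0\otimes_{\FF_p}k=T$. For every $x\in\g$, the element $x^{[p]^j}$ lies in a torus when $j$ is large.

\begin{remark}
\label{rem:engel}
We have $\ell(\g)=0$ if and only if $\g$ is nilpotent. Indeed, if all tori are central, then $(\ad x)^{p^j}=0$ for all $x$ and large $j$, and Engel's theorem applies. Conversely, if $\g$ is nilpotent and $h$ is toral, then $\ad h$ is both diagonalizable and nilpotent, so $h$ is central.
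\end{remark}

\section{Deforming central complete intersections}
\label{sec:ci}

In this section $k$ is any field. We fix a $k$-algebra $U$ and central elements $\xi_1,\dots,\xi_n$ of $U$ such that:
\begin{itemize}
\item[(H1)] $P=k[\xi_1,\dots,\xi_n]$ is a polynomial ring, and $U$ is a free $P$-module of finite rank $N$;
\item[(H2)] $\bar U=U\otimes_k\bar k$ is a domain.
\end{itemize}
Set $A=U/(\xi_1,\dots,\xi_n)$, an algebra of dimension $N$. Our goal is to construct a separable deformation of $A$.

Let $Z$ be the centre of $U$. It is a finite $P$-module, since $P$ is noetherian. The centre of $\bar U$ is $\bar Z=Z\otimes\bar k$, so $X=\Spec\bar Z$ is an irreducible variety of dimension $n$. If $F$ is its function field, then $\bar U\otimes_{\bar Z}F$ is a domain of finite dimension over its centre $F$. Hence it is a central division algebra, of dimension $d^2$ say. After inverting a nonzero element of $\bar Z$, the module $\bar U$ becomes free and the map $\bar U\otimes_{\bar Z}\bar U^{op}\to\End_{\bar Z}(\bar U)$ becomes an isomorphism. So there is a dense open set $X^\circ\subset X$ which is smooth, and over which $\bar U$ is an Azumaya algebra of rank $d^2$.

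\begin{remark}
\label{rem:d}
The integer $d$ is the largest dimension of a simple $\bar U$-module. The points of $X^\circ$ give simple modules of dimension $d$. Conversely, $\bar U$ embeds in $M_d(\bar F)$, so by the Amitsur--Levitzki theorem it satisfies the standard identity of degree $2d$. Its simple modules are finite dimensional, and $M_e(\bar k)$ does not satisfy this identity for $e>d$.
\end{remark}

Choose generators $z_1,\dots,z_m$ of the $k$-algebra $Z$, and set $z_0=1$. For a matrix $c=(c_{ij})$, with $1\leq i\leq n$ and $0\leq j\leq m$, put
$$f_i^c=\xi_i+\sum_{j=0}^m c_{ij}z_j .$$

\begin{lemma}
\label{lem:flat}
Suppose all $c_{ij}$ lie in $tk[[t]]$. Then $\cA_c=U[[t]]/(f_1^c,\dots,f_n^c)$ is a deformation of $A$, and it is spanned over $k[[t]]$ by the image of $U$.
\end{lemma}

\begin{proof}
Clearly $\cA_c/t\cA_c=A$. The algebra $\cA_c$ is a finite module over the noetherian ring $Z[[t]]$, whose Jacobson radical contains $t$. By Krull's intersection theorem it is $t$-adically separated. As $k[[t]]$ is complete, any $N$ elements of $U$ which lift a basis of $A$ span $\cA_c$ over $k[[t]]$.

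It remains to show that $\cA_c$ has no $t$-torsion. Set $M_i=U[[t]]/(f_1^c,\dots,f_i^c)$. Then $M_0$ has no $t$-torsion; suppose the same holds for $M_{i-1}$. By (H1), multiplication by $\xi_i$ is injective on $M_{i-1}/tM_{i-1}=U/(\xi_1,\dots,\xi_{i-1})$. Let $tv=f_i^cw$ in $M_{i-1}$. Reducing modulo $t$ we get $w=tw'$, and so $v=f_i^cw'$. Thus $M_i$ has no $t$-torsion, and we conclude by induction.
\end{proof}

\begin{lemma}
\label{lem:bertini}
There is a nonzero polynomial $Q$ over $\bar k$ in the entries $c_{ij}$ with the following property. If $E$ is an algebraically closed extension of $\bar k$, and $c$ has entries in $E$ with $Q(c)\neq0$, then $(U\otimes E)/(f_1^c,\dots,f_n^c)$ is a finite product of copies of $M_d(E)$.
\end{lemma}

\begin{proof}
Consider
$$I=\{(x,c)\in X\times\AA^{n(m+1)}\;|\;f_1^c(x)=\cdots=f_n^c(x)=0\}.$$
Solving the equations for $c_{10},\dots,c_{n0}$ identifies $I$ with $X\times\AA^{nm}$. So $I$ is irreducible of dimension $n(m+1)$. Let $I'\subset I$ be the set of pairs such that either $x\notin X^\circ$, or $x\in X^\circ$ and the differentials $df_1^c,\dots,df_n^c$ are linearly dependent at $x$. This set is closed.

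We claim $I'\neq I$. Take $x\in X^\circ$. The cotangent space at $x$ has dimension $n$. It is spanned by $dz_1,\dots,dz_m$, because the $z_j$ generate $\bar Z$. So we can choose the $c_{ij}$ with $j\geq1$ to make $df_1^c,\dots,df_n^c$ any given basis, and then solve for the $c_{i0}$. This proves the claim.

Hence $\dim I'<n(m+1)$, and the projection of $I'$ to $\AA^{n(m+1)}$ is not dense. Let $Q\neq0$ vanish on it. If $Q(c)\neq0$, the zero scheme $Y$ of $f^c_1,\dots,f^c_n$ in $X_E$ lies in $X^\circ_E$. By the Jacobian criterion it is smooth of dimension zero, so it is a finite set of reduced points. The quotient in the statement is the product of the fibres of $U\otimes E$ at the points of $Y$. Each of them is an Azumaya algebra of dimension $d^2$ over $E$, that is, a copy of $M_d(E)$.
\end{proof}

Note that the $\xi_i$ may have vanishing differentials on all of $X$, as $X$ is often inseparable over $\Spec P$. This is the reason for using generators of all of $Z$.

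\begin{theorem}
\label{thm:ci}
Under (H1) and (H2), the algebra $A$ has a separable deformation with $N/d^2$ blocks, all of size $d$.
\end{theorem}

\begin{proof}
The set $tk[t]$ is infinite, even if $k$ is finite. So there is a matrix $c$ with entries in $tk[t]$ and $Q(c)\neq0$. By Lemma \ref{lem:flat}, $\cA_c$ is a deformation of $A$, and the natural map
$$(U\otimes L)/(f_1^c,\dots,f_n^c)\longrightarrow\cA_c\otimes_{k[[t]]}L$$
is surjective. By Lemma \ref{lem:bertini} its source is a finite product of copies of $M_d(L)$. So the same holds for its target, which has dimension $N$.
\end{proof}

\begin{corollary}
\label{cor:main}
Theorem \ref{intro:main} holds.
\end{corollary}

\begin{proof}
Take $U=U(\g)$ and the elements \eqref{eq:xi}. By the Poincar\'e--Birkhoff--Witt theorem and Lemma \ref{lem:pbw}, applied over $k$ and over $\bar k$, conditions (H1) and (H2) hold with $N=p^n$. Apply Theorem \ref{thm:ci} and Remark \ref{rem:d}.
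\end{proof}

\begin{remark}
By Lemma \ref{lem:brauer}, the Cartan matrix of $U_\chi(\g)$ over an algebraically closed field is symmetric and positive semidefinite, even when $U_\chi(\g)$ is not a symmetric algebra. This can also be seen by passing to a generic $\chi$, and we do not claim it as new. It is the property that fails in Section \ref{sec:family}.
\end{remark}

\section{The sizes of the blocks}

In this section $k$ is algebraically closed. We prove Theorem \ref{intro:sizes}, treating separately the Lie algebras with and without a non-central torus.

\subsection{Non-nilpotent Lie algebras}

Fix a primitive $p$-th root of unity $\zeta\in\CC$. For a finite dimensional $u(\g)$-module $V$ and a toral element $h$, set
$$\theta_V(h)=\sum_{j\in\FF_p}\zeta^j\dim\ker(h-j\,|\,V).$$
This analogue of a Brauer character is additive in short exact sequences. Functions of this kind are familiar in the study of Grothendieck rings of Hopf algebras; see \cite{Lo}.

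\begin{lemma}
\label{lem:vanish}
If $V$ is projective and $h$ is toral and not central, then $\theta_V(h)=0$.
\end{lemma}

\begin{proof}
It suffices to show that the $p$ eigenspaces of $h$ on $V$ have the same dimension. Choose $x\neq0$ in $\g$ with $[h,x]=ix$ and $i\in\FF_p^*$. Then $x^{[p]^j}$ commutes with $h$ for all $j\geq1$.

Let $\mathfrak a$ be the restricted subalgebra generated by $x$. Let $\sum_j a_jx^{[p]^j}=0$ be the first linear relation among $x,x^{[p]},\dots$, so that $u(\mathfrak a)\cong k[Y]/(\sum_ja_jY^{p^j})$. Applying $\ad h$ to this relation gives $a_0=0$. So the order $q$ of the polynomial $\sum_ja_jY^{p^j}$ at $Y=0$ is divisible by $p$.

Write $V=V'\oplus V''$, where $x$ is invertible on $V'$ and nilpotent on $V''$. These are the image and the kernel of $x^{p^j}$ for large $j$, so both are stable under $h$. On $V'$, the element $x$ maps the $j$-eigenspace of $h$ isomorphically onto the $(j+i)$-eigenspace. So all eigenspaces in $V'$ have the same dimension.

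Since $V$ is projective over $u(\mathfrak a)$, the module $V''$ is free over $k[x]/(x^q)$. For $0\leq s<q$, multiplication by $x^s$ is therefore an isomorphism $V''/xV''\to x^sV''/x^{s+1}V''$. It shifts the eigenvalues of $h$ by $si$. As $p$ divides $q$, every shift in $\FF_p$ occurs equally often, and the conclusion follows.
\end{proof}

\begin{proposition}
\label{prop:div}
Every block size of a separable deformation of $u(\g)$ is divisible by $p^{\ell(\g)}$. In particular, if $\g$ is not nilpotent, then no block has size one.
\end{proposition}

\begin{proof}
Choose a torus $T$ with $\dim T/(T\cap\z)=\ell(\g)$. Let $T_0$ be the finite abelian group of its toral elements, and set $T_1=T_0\cap\z$. As $T\cap\z$ is a torus, $T_1$ has index $p^{\ell(\g)}$ in $T_0$.

Let $V=V_a$ be one of the modules of Lemma \ref{lem:brauer}. Decomposing $V$ into weight spaces for $T$, we see that $\theta_V$ is a complex character of $T_0$ of degree $d_a$. By Lemmas \ref{lem:brauer}(2) and \ref{lem:vanish}, it vanishes outside $T_1$. Hence $\psi\theta_V=\theta_V$ for every linear character $\psi$ of $T_0/T_1$. So the multiplicities of the linear characters in $\theta_V$ are constant on the cosets of a subgroup of order $p^{\ell(\g)}$. Their sum $d_a$ is thus divisible by $p^{\ell(\g)}$. The last statement follows from Remark \ref{rem:engel}.
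\end{proof}

\subsection{Nilpotent Lie algebras}

If $\g$ is not abelian, the deformation of Theorem \ref{intro:main} has no block of size one. To obtain one, we first split off a quotient of $\g$, and apply Theorem \ref{thm:ci} only to the remaining factors.

\begin{proposition}
\label{prop:nilp}
If $\g$ is nilpotent, then $u(\g)$ has a separable deformation with a block of size one.
\end{proposition}

\begin{proof}
We use induction on $n=\dim\g$, over all algebraically closed fields at once. The case $n=0$ is trivial. Let $n>0$. The centre $\z$ is a nonzero restricted ideal. Either the $p$-map has a nonzero kernel on $\z$, or $\z$ is a torus. So there is $z\neq0$ in $\z$ with $z^{[p]}=\varepsilon z$ and $\varepsilon\in\{0,1\}$. Extend $z$ to a basis $z,x_2,\dots,x_n$, put $\xi_i=x_i^p-x_i^{[p]}$, and set
$$\cA=\big(U(\g)\otimes_k k[[t]]\big)\big/\big(z^p-(\varepsilon+t)z,\ \xi_2,\dots,\xi_n\big).$$
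By Lemma \ref{lem:pbw} this is a deformation of $u(\g)$.

The polynomial $Y^p-(\varepsilon+t)Y$ has $p$ distinct roots $\lambda\in L$, one of which is $0$. Since $z$ is central, the Chinese remainder theorem gives
$$\cA\otimes L=\prod_\lambda B_\lambda,\qquad B_\lambda=U^\lambda/(\xi_2,\dots,\xi_n),\qquad U^\lambda=U(\g\otimes L)/(z-\lambda).$$
The symbol of $z-\lambda$ is $\bar z$, so $\gr U^\lambda=L[\bar x_2,\dots,\bar x_n]$. By Lemma \ref{lem:pbw}, $U^\lambda$ satisfies (H1) and (H2) over $L$. By Theorem \ref{thm:ci}, each $B_\lambda$ has a separable deformation.

Moreover, $B_0=u\big((\g/kz)\otimes L\big)$. By induction it has a separable deformation with a block of size one. Taking the product, the same holds for $\cA\otimes L$. We conclude by Lemma \ref{lem:steps}.
\end{proof}

This concludes the proof of Theorem \ref{intro:sizes}.

\begin{corollary}
\label{cor:graded}
Let $\Gamma$ be a finite $p$-group and let $J$ be the radical of $k\Gamma$. Then $\gr k\Gamma=\bigoplus_i J^i/J^{i+1}$ has a separable deformation with a block of size one.
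\end{corollary}

\begin{proof}
By the theorem of Jennings and Quillen \cite{Qu}, $\gr k\Gamma\cong u(\g)$, where $\g$ is the positively graded restricted Lie algebra of the dimension subgroups of $\Gamma$, with scalars extended to $k$. This Lie algebra is nilpotent.
\end{proof}

\section{Explicit examples in low dimensions}
\label{sec:examples}

In this section $k$ is algebraically closed. Lemma \ref{lem:flat} shows that each quotient written below is a deformation.

\begin{example}[Dimension two]
Let $\g$ have basis $h,x$ with $[h,x]=x$, $h^{[p]}=h$ and $x^{[p]}=0$. Consider the relations $h^p=h$ and $x^p=t$. Over $L$ the element $x$ is invertible, and it permutes cyclically the $p$ primitive idempotents of $L[h]$. So the generic fibre is $M_p(L)$. Here $\ell(\g)=1$, and by Proposition \ref{prop:div} every separable deformation has a single block, of size $p$.
\end{example}

\begin{example}[Dimension three]
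\label{ex:three}
Let $\g$ have basis $h,x,y$ with
$$[h,x]=x,\qquad [h,y]=y,\qquad [x,y]=0,\qquad h^{[p]}=h,\qquad x^{[p]}=y^{[p]}=0.$$
The centre of $\g$ is zero, so its $p$-map cannot be changed. Moving $\chi$ does not help either. For any $\chi$ there is a nonzero $v$ in the span of $x,y$ with $\chi(v)=0$. Then $v^p=0$ in $U_\chi(\g)$ and $[\g,v]\subset kv$, so $v$ generates a nonzero nilpotent ideal. The same argument applies over $L$.

However, $x^{p-1}y$ is central in $U(\g)$, and we may impose
$$h^p=h,\qquad x^p=t,\qquad y^p=t\,x^{p-1}y .$$
Over $L$, the central element $w=yx^{-1}$ satisfies $w^p=tw$. The generic fibre is $M_p\big(L[w]/(w^p-tw)\big)$, a product of $p$ copies of $M_p(L)$.
\end{example}

\begin{example}[Heisenberg algebras and class two]
Let $p$ be odd. Let $V\oplus W$ be a Lie algebra over $\FF_p$ with $W=[V,V]$ central, and let $\g$ be its extension to $k$, with the zero $p$-map. Then $u(\g)=\gr k\Gamma$, where $\Gamma$ is the corresponding group of class two and exponent $p$. Impose
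$$v^p=0\quad(v\in V),\qquad w^p=t^{p-1}w\quad(w\in W).$$
Both conditions are $\FF_p$-linear, so it is enough to impose them on bases. The generic fibre is a product of algebras $B_\lambda$, indexed by the linear forms $\lambda:W\to\FF_p$, and $w$ acts on $B_\lambda$ as $t\lambda(w)$.

Let $2r$ be the rank of the form $\lambda([\cdot,\cdot])$ on $V$, and set $s=\dim V-2r$. The relations $[a,b]=t$ and $a^p=b^p=0$ define $M_p(L)$. So a symplectic basis gives
$$B_\lambda\cong M_{p^r}\big(L[y_1,\dots,y_s]/(y_1^p,\dots,y_s^p)\big).$$
Now deform each $y_i^p$ to a separable polynomial, and apply Lemma \ref{lem:steps}. We obtain a separable deformation of $u(\g)$ with $p^s$ blocks of size $p^r$ for each $\lambda$. These block sizes are exactly the degrees of the irreducible complex characters of $\Gamma$.

For the Heisenberg algebra of dimension three we get $p^2$ blocks of size one and $p-1$ blocks of size $p$. Theorem \ref{intro:main} gives instead $p$ blocks of size $p$. So the block sizes of a separable deformation are not determined by $\g$.
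\end{example}

\section{An infinite family without separable deformations}
\label{sec:family}

A separable deformation over $k$ extends to one over $\bar k$. So to prove Theorem \ref{intro:height} we may assume that $k$ is algebraically closed.

Let $\n$ be an abelian restricted Lie algebra with nilpotent $p$-map, and let $H$ be the corresponding group scheme of height one. Suppose $\n$ is graded by $\Lambda=\ZZ/p^r\ZZ$, with $r\geq1$, and that the $p$-map multiplies degrees by $p$. This defines an action of $\mu_{p^r}$ on $H$, and $G=H\rtimes\mu_{p^r}$ is infinitesimal of height $r$. The group algebra of $\mu_{p^r}$ has a basis of orthogonal idempotents $e_\lambda$, $\lambda\in\Lambda$, and
$$kG=\bigoplus_{\lambda\in\Lambda}u(\n)e_\lambda,\qquad v\,e_\lambda=e_{\lambda+\deg v}\,v\quad\text{for homogeneous }v\in u(\n).$$
The ideal generated by $\n$ is nilpotent, with quotient $\bigoplus ke_\lambda$. So the $e_\lambda$ are primitive, they correspond to distinct simple modules, and the Cartan numbers are
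\begin{equation}
\label{eq:cartan}
c_{\mu\lambda}=\dim u(\n)_{\mu-\lambda}.
\end{equation}

\subsection{Finite representation type}

Let $\mathcal Q$ be the oriented cycle with $m$ vertices, and let $x\in k\mathcal Q$ be the sum of its arrows. For $l\geq1$ set $\mathcal N(m,l)=k\mathcal Q/(x^l)$.

\begin{proposition}
\label{prop:nakayama}
The following are equivalent.
\begin{enumerate}
\item $\mathcal N(m,l)$ has a separable deformation.
\item The Cartan matrix of $\mathcal N(m,l)$ is symmetric.
\item $l\equiv0$ or $l\equiv1\pmod m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:brauer}, (1) implies (2). Write $l=qm+\rho$ with $0\leq\rho<m$. The Cartan number $c_{ij}$ is $q+1$ if $i-j$ is congruent modulo $m$ to one of $0,\dots,\rho-1$, and is $q$ otherwise. If $\rho\geq2$, then $c_{10}=q+1$ and $c_{01}=q$. So (2) implies (3).

Suppose $\rho\in\{0,1\}$, and replace the relation $x^l$ by $x^\rho\prod_{j=1}^q(x^m-t^j)$. This is a monic polynomial of degree $l$ in $x$, all of whose terms have the same degree modulo $m$. So the quotient of $k[[t]]\mathcal Q$ is free on the paths of length less than $l$. Its generic fibre splits according to the eigenvalues of the central element $x^m$. The eigenvalue $t^j$ gives a factor $M_m(L)$. If $\rho=1$, there is one more factor, on which $x=0$, and this factor is $L^m$. So (3) implies (1).
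\end{proof}

\begin{corollary}
For $b\geq1$, let $\n$ have basis $x,x^{[p]},\dots,x^{[p]^{b-1}}$, with $x^{[p]^b}=0$ and $\deg x=1$. Then the group algebra of $H\rtimes\mu_{p^r}$ has a separable deformation if and only if $r\leq b$. In particular, the group algebra of $\alpha_p\rtimes\mu_{p^r}$ has none for $r\geq2$.
\end{corollary}

\begin{proof}
We have $u(\n)=k[x]/(x^{p^b})$, so the group algebra is $\mathcal N(p^r,p^b)$. For $b=1$ the group $H$ is $\alpha_p$.
\end{proof}

\begin{corollary}
Let $G$ be infinitesimal, with $kG$ of finite representation type. Then $kG$ has a separable deformation if and only if its Cartan matrix is symmetric.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma \ref{lem:brauer}. Farnsteiner and Voigt \cite{FV} show that for an infinitesimal group scheme of finite representation type, $kG$ is a Nakayama algebra. It is also self-injective, so each of its blocks is Morita equivalent to some $\mathcal N=\mathcal N(m,l)$. If the Cartan matrix is symmetric, then $\mathcal N$ has a separable deformation by Proposition \ref{prop:nakayama}. The block is of the form $eM_s(\mathcal N)e$ for an idempotent $e$. Lifting $e$ to the matrices over the deformation gives a separable deformation of the block.
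\end{proof}

\subsection{A symmetric example}

The group algebra of a finite group is a symmetric algebra, while that of $\alpha_p\rtimes\mu_{p^2}$ is not. One might hope that symmetry restores a positive answer. It does not.

\begin{proposition}
Let $G=\alpha_p^{\,p^2}\rtimes\mu_{p^2}$, where $\mu_{p^2}$ acts with weight one on each of the $p^2$ factors. Then $kG$ is a symmetric algebra with no separable deformation.
\end{proposition}

\begin{proof}
Here $u(\n)=k[x_1,\dots,x_{p^2}]/(x_1^p,\dots,x_{p^2}^p)$ and $\deg x_i=1$. Let $\tau(v)$ be the coefficient of $\prod x_i^{p-1}$ in $v\in u(\n)$, and set $\tau(ve_\lambda)=\tau(v)$. For monomials $v,w$ we have
$$\tau(ve_\lambda\cdot we_\mu)=\tau(vw)\,\delta_{\lambda,\,\mu+\deg w}.$$
So the pairing defined by $\tau$ is nondegenerate. The top monomial has degree $(p-1)p^2=0$ in $\Lambda$. Hence $\tau(vw)\neq0$ implies $\deg v=-\deg w$, and the pairing is symmetric.

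By \eqref{eq:cartan} the Cartan matrix is circulant. Its eigenvalues are the numbers
$$(1+\omega+\cdots+\omega^{p-1})^{p^2},\qquad \omega\in\CC,\quad\omega^{p^2}=1.$$
For $p=2$ and $\omega=i$ we get $-4$. For $p$ odd and $\omega=e^{2\pi i(p+1)/p^2}$ we have
$$1+\omega+\cdots+\omega^{p-1}=\omega^{(p-1)/2}\,\frac{\sin(\pi(p+1)/p)}{\sin(\pi(p+1)/p^2)}.$$
The fraction is negative, $p^2$ is odd, and the $p^2$-th power of $\omega^{(p-1)/2}$ is $1$. So in both cases the Cartan matrix has a negative eigenvalue, and Lemma \ref{lem:brauer} applies.
\end{proof}

This concludes the proof of Theorem \ref{intro:height}. The Cartan matrix gives no obstruction for a unipotent group scheme, whose group algebra is local. We do not know whether every unipotent infinitesimal group scheme has a group algebra with a separable deformation, even for the second Frobenius kernel of the Heisenberg group.

\end{document}
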